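\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tF}{\mathbf{F}}
\newcommand{\tP}{\mathbf{P}}
\newcommand{\tG}{\mathbf{G}}
\newcommand{\tH}{\mathbf{H}}
\newcommand{\Gn}{\mathcal{G}_n}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{\Large Non-finite axiomatisability of the temporal logic\\ of reflexive causality in two-dimensional spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The temporal logic of two-dimensional Minkowski spacetime is decidable, and it has been finitely axiomatised when causal accessibility is irreflexive. We prove that there is no finite axiomatisation when accessibility is the reflexive causal order. This remains so if all laws of the rational plane are granted, together with Gabbay-style rules for naming points. Finite axiomatisability also fails for the real intervals under inclusion, and for the causal order of every two-dimensional globally hyperbolic spacetime.
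\end{abstract}

\section{Introduction}

A temporal logic is \emph{finitely axiomatisable} if all of its theorems follow from finitely many of them by substitution, modus ponens and temporal generalisation. The logics of the rational line and the real line both have this property, and the second is obtained from the first by postulating Dedekind completeness \cite{bull}.

Relativity replaces the line by a partial order. In coordinates taken along the light rays through the origin, two-dimensional Minkowski spacetime is $\R^2$ with the \emph{causal order}
$$
(x,y)\leq(x',y') \quad\text{iff}\quad x\leq x'\text{ and }y\leq y'.
$$
Goldblatt \cite{gold} proved that the logic of this order is S4.2 if only the future modality is used, and Shehtman \cite{sheh} obtained similar results for bounded domains. The logic with both past and future modalities is much more complicated. Hirsch and Reynolds \cite{hr} showed that it is decidable and PSPACE-complete, both for $\leq$ and for its irreflexive part $<$, and they gave a formula distinguishing the real plane from the rational one. The first of their open problems asks for sound and complete axioms for $(\R^2,\leq)$ and for $(\R^2,<)$. The question is repeated in \cite[\S5]{hm}. Hirsch \cite{hirsch} has since given a finite axiomatisation for $(\R^2,<)$, in a preprint that lists the case of $\leq$ as still open.

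The modalities for $\leq$ are definable from those for $<$, so one might expect them to be the easier ones to axiomatise. Is there a finite set of axioms for $(\R^2,\leq)$?

We show that there is not. We exhibit valid formulas $\alpha_1,\alpha_2,\dots$ such that $\alpha_n$ cannot be derived from the valid formulas having fewer than $n$ temporal subformulas. It still cannot be derived if every formula valid in $(\Q^2,\leq)$ is added as an axiom. So in the plane, unlike the line, the consequences of Dedekind completeness are not captured by finitely many schemes. Nor does it help to use rules that name the current point, of the kind introduced by Gabbay \cite{gabbay} and applied to the real line in \cite{gh}.

The reason is as follows. A formula can force part of the plane to be divided into rectangles by light rays. By Dedekind completeness, each dividing ray belongs to the rectangles on one of its two sides. A formula can also forbid a given rectangle to contain its earliest or latest corner, and this ties together the choices of side made for different rays. We arrange $n$ such ties in temporal succession so that they are jointly inconsistent, but become consistent when any one is dropped. A subformula beginning with a temporal modality changes its truth value at most once along the succession. So a short formula must overlook one of the ties.

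Using frames that refute a valid formula while validating all simpler ones is a standard strategy, as in \cite{mss}, and the $\alpha_n$ are variants of the Jankov--Fine frame formulas \cite{fine}. Keeping track of which edges and corners a rectangle contains is central to \cite{hr} and \cite{hirsch}, although we do not rely on the theorems of those papers.

Sections 2 and 3 introduce the semantics and the frames we need. Section 4 proves that $\alpha_n$ is valid. Section 5 proves that it is not derivable, by deleting finitely many light rays from the plane, restricting the admissible valuations on what remains, and showing that the rays can be restored without disturbing any given short formula. The last section extends non-finite axiomatisability to intervals and to curved spacetimes.

\section{Logics and Frames}

\emph{Formulas} are built from propositional variables by $\neg$, $\land$ and the modalities $\tF$ and $\tP$. We write $\tG$ for $\neg\tF\neg$ and $\tH$ for $\neg\tP\neg$. A \emph{temporal subformula} of $\ph$ is a subformula of the form $\tF\psi$ or $\tP\psi$. A \emph{logic} is a set of formulas that includes the minimal tense logic K$_t$ and is closed under substitution, modus ponens and the generalisation rules $\ph/\tG\ph$ and $\ph/\tH\ph$.

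A \emph{frame} is a set $W$ with a reflexive transitive relation $\leq$. The words ``above'' and ``below'' refer to this relation, so allow equality. We write $\up w$ and $\dn w$ for the sets of points above and below $w$. Subsets of $\R^2$ always carry the causal order. A \emph{valuation} assigns a subset of $W$ to each variable. Then $\tF\psi$ is true at $w$ iff $\psi$ is true somewhere in $\up w$, and $\tP\psi$ is true at $w$ iff $\psi$ is true somewhere in $\dn w$. The formulas true everywhere under all valuations are \emph{valid} in $W$, and they form a logic $\Log(W)$. The \emph{mirror image} of a statement is obtained by reversing the order.

We also use \emph{general frames} \cite{thom}. These are pairs $(W,\Adm)$, where $\Adm$ is a Boolean algebra of \emph{admissible} subsets of $W$ that contains the upward and downward closures of each of its members. The formulas true everywhere under all valuations into $\Adm$ again form a logic.

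Call a one-variable formula $\xi(p)$ a \emph{name} if it is true at any $z\in\R^2$ when $p$ is true at $z$ alone. An example is $p\land\tG(\tF p\to p)$, the counterpart for partial orders of Gabbay's irreflexivity formula. Each name gives a \emph{naming rule}
$$
\frac{\xi(p)\to\ph}{\ph}\qquad\text{where $p$ does not occur in $\ph$,}
$$
and these rules preserve validity in $\R^2$.

An order-preserving map $h:W'\to W$ \emph{lifts} a point $u\in W$ if, for all $z\in W'$,
\begin{itemize}
\item $h(z)\leq u$ implies that $h(z')=u$ for some $z'\geq z$, and
\item $h(z)\geq u$ implies that $h(z')=u$ for some $z'\leq z$.
\end{itemize}
By a \emph{p-morphism} we mean an order-preserving surjection that lifts every point. Pulling a valuation back along a p-morphism preserves the truth of all formulas, so then $\Log(W')\subseteq\Log(W)$. For a single formula, less is required.

\begin{lemma}\label{transfer}
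Let $h:W'\to W$ be an order-preserving map that lifts every point outside a set $K\subseteq W$. Let $b,t\in W$ have $b\leq u\leq t$ for all $u\in K$, with $K$ disjoint from $\dn b$ and $\up t$. Suppose that, under a valuation $V$ on $W$, the same temporal subformulas of $\ph$ are true at $b$ and at $t$. Then $\ph$ is true at $z\in W'$ under the valuation $p\mapsto h^{-1}V(p)$ iff it is true at $h(z)$ under $V$.
\end{lemma}

\begin{proof}
We use induction on the subformulas of $\ph$. The atomic and Boolean cases are immediate. If $\tF\psi$ is true at $z$, then it is true at $h(z)$ because $h$ preserves order.

Conversely, let $\psi$ be true at some $u\geq h(z)$. If $u\in K$, then $\tF\psi$ is true at $b$, hence at $t$. So $\psi$ is true at some $u'\geq t$, and we have $u'\geq h(z)$ and $u'\notin K$. We may therefore assume that $u\notin K$. Then $u=h(z')$ for some $z'\geq z$, and the induction hypothesis makes $\tF\psi$ true at $z$. The case of $\tP\psi$ is the mirror image.
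\end{proof}

\section{Grids}

A \emph{tile} is one of the following three frames: a \emph{point}; a \emph{step}, which has a lower element strictly below an upper element; or a \emph{cluster}, which has two elements, each below the other.

Let $\Lambda$ be a linearly ordered set, and let a tile $T_{ab}$ be given for each $(a,b)\in\Lambda^2$. The resulting \emph{grid} $W$ is the disjoint union of these tiles. We call $(a,b)$ the \emph{cell} of each element of $T_{ab}$. Each tile keeps its own order, and elements of different tiles are ordered as their cells are in the product order of $\Lambda^2$.

Suppose that a set $Y\subseteq\R$ is partitioned into non-empty real intervals $Y_a$ for $a\in\Lambda$, with $Y_a$ to the left of $Y_b$ whenever $a<b$. Singletons count as intervals. If we choose an order-preserving surjection $Y_a\times Y_b\to T_{ab}$ for each cell, then the union of these maps is an order-preserving surjection $h:Y^2\to W$.

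\begin{lemma}\label{tiles}
This map $h$ lifts every element of $T_{ab}$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $T_{ab}$ is a point.
\item $T_{ab}$ is a step, $Y_a\times Y_b$ is a bounded open square, and the lower value is taken just on and below its diagonal of slope $-1$.
\item $T_{ab}$ is a cluster, $Y_a\times Y_b$ is a bounded open square, and one of the two values is taken just on its diagonal of slope $1$.
\item $T_{ab}$ is a cluster, at least one of $Y_a,Y_b$ is open, and one of the two values is taken just at those $(x,y)\in Y_a\times Y_b$ with $x+y\in\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(z)\leq u\in T_{ab}$. Then $C=\up z\cap(Y_a\times Y_b)$ is a product of non-empty final segments of $Y_a$ and $Y_b$. We must show that $h$ takes the value $u$ on $C$. In case (1) this is clear. In case (4), $C$ includes a horizontal or vertical segment of positive length, on which both values are taken.

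In cases (2) and (3), $C$ contains all points of the square that are near enough to its top right corner. That settles case (3), and also case (2) when $u$ is the upper element. Suppose then that $u$ is the lower element of a step. If $z$ is in the square, then $h(z)=u$. Otherwise $C$ includes a whole horizontal or vertical cross-section of the square, on which both values are taken.

The argument for $h(z)\geq u$ is the mirror image.
\end{proof}

Now fix $n\geq1$ and put $m=2n+1$. Let $\Gn$ be the grid over $\{-2,-1,\dots,m+2\}$ that has
\begin{itemize}
\item steps at the cells $(0,0)$ and $(m,m)$;
\item clusters at the cells $(2r-1,2r)$ and $(2r,2r-1)$, for $1\leq r\leq n$;
\item points at all other cells.
\end{itemize}
For $n=2$, the cells from $(0,0)$ to $(m,m)$ look like this, with S for a step and C for a cluster:
$$
\begin{array}{cccccc}
\cdot&\cdot&\cdot&\cdot&\cdot&\mathrm S\\
\cdot&\cdot&\cdot&\mathrm C&\cdot&\cdot\\
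\cdot&\cdot&\cdot&\cdot&\mathrm C&\cdot\\
\cdot&\mathrm C&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\mathrm C&\cdot&\cdot&\cdot\\
\mathrm S&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
$$
Take a variable $p_u$ for each $u\in\Gn$, and let $\pi$ be the disjunction of these variables. Let $\delta_n$ be the conjunction of the following formulas:
\begin{enumerate}[(i)]
\item $p_u\to\neg p_v$, \quad for all $u\neq v$;
\item $p_u\to\tG\neg p_v$, \quad for all $u\nleq v$;
\item $(p_u\to\tF p_v)\land(p_v\to\tP p_u)$, \quad for all $u\leq v$;
\item $\tP\pi\land\tF\pi\to\pi$.
\end{enumerate}
Writing $e$ for the element with cell $(-1,-1)$, we define
$$
\alpha_n \ =\ \neg(p_e\land\tG\tH\delta_n).
$$
If each $p_u$ is made true at $u$ alone, then $\delta_n$ is true throughout $\Gn$. Hence $\alpha_n$ is not valid in $\Gn$.

\section{Validity over the reals}

A set $D\subseteq\R^2$ is \emph{order-convex} if it includes the rectangle $[z,z']=\{w\in\R^2:z\leq w\leq z'\}$ for all $z,z'\in D$. We are going to show that $\alpha_n$ is valid in every such set.

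Suppose instead that $D$ is order-convex and that $\alpha_n$ is false at one of its points under some valuation. After a translation we can take this point to be $o=(0,0)$. Then $\delta_n$ is true throughout
$$
Z=\{w\in D: w\leq z\text{ for some }z\in D\text{ with }o\leq z\}.
$$
Let $E$ be the set of points of $Z$ at which $\pi$ is true, and let $E^+=E\cap\up o$. By (i), each $w\in E$ has a unique \emph{label}, namely the $u\in\Gn$ for which $p_u$ is true at $w$. From (ii)--(iv) and the order-convexity of $D$ we get the following.
\begin{enumerate}[(a)]
\item The labelling $E\to\Gn$ preserves order.
\item Let $z\in E^+$ have label $u$. Then every $v\geq u$ labels a point of $E^+$ above $z$, and every $v\leq u$ labels a point of $E$ below $z$.
\item If $z\in E^+$, then $[o,z]\subseteq E^+$.
\end{enumerate}
Write $c(w)=(c_1(w),c_2(w))$ for the cell of the label of $w$, and call it the cell of $w$. Thus $c(o)=(-1,-1)$. We use two-dimensionality through the following observation, valid for all $(x,y)\geq o$:
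\begin{equation}\label{wedge}
\text{if $w\leq(x,y)$ and $w\ngeq o$, then $w\leq(x,0)$ or $w\leq(0,y)$.}
\end{equation}

\begin{lemma}\label{join}
If $(x,y)\in E^+$, then $c(x,y)$ is the coordinatewise maximum of $c(x,0)$ and $c(0,y)$.
\end{lemma}

\begin{proof}
Let $c(x,y)=(i,j)$. The points $(x,0)$ and $(0,y)$ are in $E^+$ by (c), and their cells are below $(i,j)$ by (a). By (b) there is a $w\leq(x,y)$ in $E$ with cell $(i,-2)$. This $w$ is not above $o$, as $c(o)=(-1,-1)$. So by \eqref{wedge}, $i\leq c_1(x,0)$ or $i\leq c_1(0,y)$. The second coordinate is treated likewise, using the cell $(-2,j)$.
\end{proof}

For $0\leq i\leq m+2$, some point of $E^+$ has cell $(i,-1)$, by (b). By Lemma \ref{join} this cell already occurs on one of the two positive half-axes. The same goes for the cells $(-1,j)$ with $0\leq j\leq m+2$. But $(i,-1)$ and $(-1,j)$ are incomparable, so cannot occur on the same half-axis. Reflecting $D$ and its valuation in the line $x=y$ if necessary, we may therefore assume that all the $(i,-1)$ occur on the horizontal half-axis and all the $(-1,j)$ on the vertical one.

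For $-1\leq i,j\leq m+2$, put
\begin{align*}
I_i&=\{x:(x,0)\in E^+\text{ and }c(x,0)=(i,-1)\},\\
J_j&=\{y:(0,y)\in E^+\text{ and }c(0,y)=(-1,j)\}.
\end{align*}
By (a) and (c), the $I_i$ are non-empty intervals, arranged in increasing order, whose union is an interval with least element $0$. As $\R$ is dense and Dedekind complete, for $i\leq m+1$ we have
\begin{equation}\label{ddk}
\text{$I_i$ has a greatest element\enspace iff\enspace $I_{i+1}$ has no least element.}
\end{equation}
The same statements hold for the $J_j$.

\begin{lemma}\label{boxes}
Let $-1\leq i,j\leq m+1$.
\begin{enumerate}[\rm(1)]
\item $I_i\times J_j=\{z\in E^+:c(z)=(i,j)\}$.
\item If $w\in E$ is below a point of $I_i\times J_j$, and $c(w)\geq(0,0)$, then $w\in E^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Note first that if $(x,0)\in E^+$ and $c_1(x,0)\leq m+1$, then $x$ is less than the members of $I_{m+2}$, so $x$ lies in one of the intervals $I_{i'}$. Similarly for the vertical axis. Hence if $(x,y)\in E^+$ has cell $(i,j)$, then it lies in some $I_{i'}\times J_{j'}$, and Lemma \ref{join} gives $(i',j')=(i,j)$.

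Conversely, let $x\in I_i$ and $y\in J_j$. By (b) there is a point $(x',y')\geq(x,0)$ in $E^+$ with cell $(i,m+2)$. Since $c_1(x',0)\leq i$, the first remark gives $c_2(x',0)=-1$. So $c_2(0,y')=m+2$ by Lemma \ref{join}, which implies $y<y'$. Thus $o\leq(x,y)\leq(x',y')$, and $(x,y)\in E^+$ by (c). Its cell is $(i,j)$ by Lemma \ref{join}.

(2) Let $w\leq(x,y)\in I_i\times J_j$. The cells of $(x,0)$ and $(0,y)$ each have a coordinate equal to $-1$, so $w$ is below neither of these points. Hence $w\geq o$ by \eqref{wedge}.
\end{proof}

\begin{lemma}\label{ends}
\begin{enumerate}[\rm(1)]
\item $I_0$ and $J_0$ have no greatest element.
\item $I_m$ and $J_m$ have no least element.
\item If $\Gn$ has a cluster at $(i,j)$, then $I_i\times J_j$ has no greatest element and no least element.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, the points with the required labels are supplied by (b) and located by Lemma \ref{boxes}.

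(1) Suppose that $x=\max I_0$. Above $(x,0)$ there is a point of $I_0\times J_0$ labelled by the lower element of the step at $(0,0)$. It must have the form $(x,y)$. Take any $x'\in I_1$. Then $(x',y)$ has cell $(1,0)$, so below it there is a point $w\in I_0\times J_0$ labelled by the upper element of the step. But $w\leq(x,y)$ by the choice of $x$, contradicting (a). The case of $J_0$ is symmetric.

(2) Suppose that $x=\min I_m$, and take any $y'\in J_{m+1}$. Below $(x,y')$ there is a point of $I_m\times J_m$ labelled by the upper element of the step at $(m,m)$. It must have the form $(x,y)$. Take any $x'\in I_{m-1}$. Above $(x',y)$ there is a point $w\in I_m\times J_m$ labelled by the lower element. But $w\geq(x,y)$, contradicting (a). The case of $J_m$ is symmetric.

(3) Each point of $I_i\times J_j$ is labelled by one element of the cluster. The other element labels a point of $I_i\times J_j$ above it, and also one below it.
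\end{proof}

\begin{theorem}\label{valid}
The formula $\alpha_n$ is valid in every order-convex subset of $\R^2$.
\end{theorem}

\begin{proof}
Continuing with the supposed countermodel, we show that $I_i$ and $J_i$ have least elements for all odd $i$ with $1\leq i\leq m$. For $i=1$ this follows from Lemma \ref{ends}(1) and \eqref{ddk}.

Assume it for some odd $i<m$. There are clusters at $(i,i+1)$ and $(i+1,i)$. As $I_i$ has a least element but $I_i\times J_{i+1}$ does not, $J_{i+1}$ has no least element. So $J_i$ has a greatest element. As $I_{i+1}\times J_i$ does not, $I_{i+1}$ has no greatest element. So $I_{i+2}$ has a least element. Interchanging the $I$'s and $J$'s shows that $J_{i+2}$ has one too.

Since $m$ is odd, $I_m$ has a least element. That contradicts Lemma \ref{ends}(2).
\end{proof}

\section{Non-finite axiomatisability over $\R^2$}

We now build a general frame that refutes $\alpha_n$ but validates all sufficiently short members of $\Log(\R^2)$. Let
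$$
X=\R\setminus\{-1,0,\dots,m+2\},
$$
and call the omitted integers \emph{gaps}. The connected components of $X$ are $X_{-2}=(-\infty,-1)$, the intervals $X_i=(i,i+1)$ for $-1\leq i\leq m+1$, and $X_{m+2}=(m+2,\infty)$. Map each $X_i\times X_j$ onto the tile of $\Gn$ at $(i,j)$ as in case (1), (2) or (3) of Lemma \ref{tiles}. This defines a p-morphism $f:X^2\to\Gn$.

Let $\Lambda_0$ be the partition of $X$ into its components. For $0<\ep<\frac12$, let $\Lambda_\ep$ be the finer partition whose classes are the open intervals $(g-\ep,g)$ and $(g,g+\ep)$ for each gap $g$, and the singletons of all other points of $X$. These partitions are ordered from left to right. For $0\leq\ep<\frac12$, let $W_\ep$ be the grid over $\Lambda_\ep$ whose tile at $(A,B)$ is a copy of the subframe $f(A\times B)$ of $\Gn$. Let $f_\ep:X^2\to W_\ep$ act as $f$ on each $A\times B$. Thus $W_0$ is $\Gn$ and $f_0$ is $f$.

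Each $f_\ep$ is a p-morphism. For if $\ep>0$ and $f$ is not constant on $A\times B$, then $A\times B$ has more than one point and meets the diagonal used to define $f$ on the square $X_i\times X_j$ that includes it. The partition of a bounded component is symmetric about its midpoint, and is the same in all of them. So $A\times B$ is one of the two open squares of side $\ep$ at the ends of that diagonal, and is crossed by it from corner to corner. Hence case (2) or (3) of Lemma \ref{tiles} applies to $A\times B$.

For $1\leq r\leq n$, let $K_r$ be the part of $W_\ep$ that corresponds to the $r$-th pair of clusters:
$$
K_r=f_\ep\big((X_{2r-1}\times X_{2r})\cup(X_{2r}\times X_{2r-1})\big).
$$
The next result says that the gaps can be filled at the expense of any one of these sets.

\begin{lemma}\label{fill}
Let $0\leq\ep<\frac12$ and $1\leq k\leq n$. There is an order-preserving surjection $h:\R^2\to W_\ep$ that lifts every point outside $K_k$. When $\ep=0$, the same holds with the closed square $[-2,m+3]^2$ in place of $\R^2$.
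\end{lemma}

\begin{proof}
No two of the components
\begin{equation}\label{kept}
X_0,\ X_2,\ \dots,\ X_{2k-2},\qquad X_{2k+1},\ X_{2k+3},\ \dots,\ X_m
\end{equation}
are adjacent. So each gap $g$ is an endpoint of some component that is not in this list. Choose such a component, and adjoin $g$ to the class of $\Lambda_\ep$ within it that has $g$ as an endpoint. This turns $\Lambda_\ep$ into a partition of $\R$ into intervals $A^+\supseteq A$, ordered in the same way. Classes lying in the components \eqref{kept} are unchanged.

We define $h$ on each $A^+\times B^+$ according to the tile at $(A,B)$. If it is a point, there is only one possible map. If it is a step, then $A$ and $B$ lie in $X_0$ or in $X_m$. They are therefore unchanged, and we let $h$ agree with $f_\ep$. These two kinds of tile are lifted, by cases (1) and (2) of Lemma \ref{tiles}.

If the tile is a cluster, then $A$ and $B$ are open intervals. Map $A^+\times B^+$ onto it according to whether or not $x+y$ is rational. The tile lies in some $K_r$. If $r<k$ then $X_{2r}$ is listed in \eqref{kept}, and if $r>k$ then $X_{2r-1}$ is listed. So for $r\neq k$ one of $A^+,B^+$ is still open, and the tile is lifted by case (4).

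For the last assertion, replace each $A^+$ by its intersection with $[-2,m+3]$. This changes only the first and last intervals, which remain non-empty and carry only point tiles.
\end{proof}

\begin{lemma}\label{short}
If $\ph$ is valid in $\R^2$ and has fewer than $n$ temporal subformulas, then $\ph$ is valid in $W_\ep$ for all $0\leq\ep<\frac12$.
\end{lemma}

\begin{proof}
For $0\leq r\leq n$, let $A_r$ be the rightmost class of $\Lambda_\ep$ within $X_{2r}$, and choose $w_r$ in the tile at $(A_r,A_r)$. For $r\geq1$, the cell of any point of $K_r$ lies strictly between the cells of $w_{r-1}$ and $w_r$. So $K_r$ lies above $w_{r-1}$ and below $w_r$, and is disjoint from $\dn w_{r-1}$ and $\up w_r$.

Take any valuation on $W_\ep$. The set where $\tF\psi$ is true is closed downward, and the set where $\tP\psi$ is true is closed upward. So each temporal subformula of $\ph$ changes its truth value at most once along the chain
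$$
w_0\leq w_1\leq\dots\leq w_n.
$$
As there are fewer than $n$ such subformulas, there is a $k$ for which $w_{k-1}$ and $w_k$ agree on all of them. Apply Lemma \ref{transfer} to the map $h$ of Lemma \ref{fill}, with $K=K_k$, $b=w_{k-1}$ and $t=w_k$. Since $\ph$ is valid in $\R^2$ and $h$ is surjective, $\ph$ is true throughout $W_\ep$.
\end{proof}

The case $\ep=0$ already shows that $\Log(\R^2)$ is not finitely axiomatisable, since $\Gn$ refutes $\alpha_n$. The other values of $\ep$ allow us to accommodate the naming rules.

\begin{theorem}\label{main}
The formula $\alpha_n$ is valid in $\R^2$, but does not belong to the smallest logic that
\begin{enumerate}[\rm(1)]
\item contains every member of $\Log(\R^2)$ having fewer than $n$ temporal subformulas,
\item includes $\Log(\Q^2)$, and
\item is closed under all naming rules.
\end{enumerate}
Hence $\Log(\R^2)$ is not finitely axiomatisable, even over $\Log(\Q^2)$ and with the use of naming rules.
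\end{theorem}

\begin{proof}
Validity was shown in Theorem \ref{valid}. For $0<\ep<\frac12$, put
$$
\Adm_\ep=\{f_\ep^{-1}(U):U\subseteq W_\ep\}.
$$
This Boolean algebra is closed under upward and downward closure, because $f_\ep$ is a p-morphism. The fibres of $f_\ep$ are the non-empty sets $(A\times B)\cap f^{-1}(u)$ with $A,B\in\Lambda_\ep$ and $u\in\Gn$. They become finer as $\ep$ decreases, so the algebras $\Adm_\ep$ form a chain. Their union $\Adm$ gives a general frame $(X^2,\Adm)$. Let L be its logic. The fibres of $f$ are admissible and $f$ is a p-morphism onto $\Gn$, so $\alpha_n\notin\mathrm L$. It remains to check that L has the three listed properties.

(1) An admissible valuation of finitely many variables takes its values in a single $\Adm_\ep$, and so is pulled back from $W_\ep$. Now apply Lemma \ref{short}.

(2) A valuation on $X^2$ interprets the variables as binary relations on $X$, and the truth of a formula at $(x,y)$ is first-order definable in the resulting expansion of $(X,<)$. So by the L\"owenheim--Skolem theorem, a formula that is falsifiable in $X^2$ is falsifiable in $Y^2$ for some countable elementary suborder $Y$ of $X$. This $Y$ is dense and without endpoints, hence is isomorphic to $\Q$.

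(3) Let $\xi(p)$ be a name and $z\in X^2$. Classify each point by whether each of its coordinates is less than, equal to or greater than that of $z$. By Lemma \ref{tiles}(1), after a translation, this gives p-morphisms from both $\R^2$ and $X^2$ onto the product of two three-element chains. (The proof of that case uses only that each axis is split into consecutive non-empty sets.) In both, $z$ is the only point sent to the centre. So $\xi(p)$ is true at $z$ in $X^2$ when $p$ is true at $z$ alone.

Moreover $\{z\}\in\Adm_\ep$ once $\ep$ is smaller than the distances from the coordinates of $z$ to the gaps. Thus if $\ph$ is false at $z$ under an admissible valuation, and $p$ does not occur in $\ph$, then reassigning $\{z\}$ to $p$ gives an admissible valuation that falsifies $\xi(p)\to\ph$.

The final statement follows because any finite subset of $\Log(\R^2)$ is covered by (1) when $n$ is large enough.
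\end{proof}

The argument for (2) also shows that $\Log(\Q^2)\subseteq\Log(\R^2)$. The interval between these logics is as large as it could be.

\begin{corollary}
There are $2^{\aleph_0}$ logics between $\Log(\Q^2)$ and $\Log(\R^2)$.
\end{corollary}

\begin{proof}
Choose $n_1<n_2<\cdots$ so that $n_k$ exceeds the number of temporal subformulas of $\alpha_{n_i}$ for each $i<k$. The frame $\mathcal G_{n_k}$ refutes $\alpha_{n_k}$. It validates $\Log(\Q^2)$, being a p-morphic image of the corresponding $X^2$. It validates $\alpha_{n_i}$ for $i<k$ by Lemma \ref{short}. It also validates $\alpha_{n_i}$ for $i>k$, since by (i) and (iii) any frame refuting $\alpha_n$ has at least as many points as $\Gn$. So different subsets of $\{\alpha_{n_k}:k\geq1\}$ generate different logics over $\Log(\Q^2)$.
\end{proof}

\section{Intervals and curved spacetimes}

Let $\Delta$ be the spacelike line $x+y=0$. A \emph{slab} is an order-convex subset of $\R^2$ whose interior includes $\Delta$. A slab $D$ is \emph{periodic} if it is invariant under the translations by $(k,-k)$ for $k\in\Z$. In that case we call the orbit space $D/\Z$ a \emph{cylindrical slab}, one orbit being below another when some point of the first is below some point of the second. The projection $D\to D/\Z$ is a p-morphism. So by Theorem \ref{valid}, the $\alpha_n$ are valid in all slabs and all cylindrical slabs.

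To make the shape of a slab irrelevant, we place small closed squares densely along $\Delta$. This is a simple case of the shuffle construction of \cite{hr}. For a frame $W$, let $W^*$ be obtained by adding a point $\ast$ incomparable with all of $W$, and then a new least point $\bot$ and a new greatest point $\top$. Let $S$ be any closed square in $\R^2$ with sides of positive length parallel to the axes. All such squares are isomorphic.

\begin{lemma}\label{shuffle}
Every slab and every cylindrical slab has a p-morphism onto $S^*$.
\end{lemma}

\begin{proof}
Let $D$ be a slab. Choose a countable family $\mathcal C$ of pairwise disjoint compact intervals of positive length that covers $\Q$, such that $C\times(-C)$ lies in the interior of $D$ for each $C\in\mathcal C$. To do this, run through the rationals and put a small enough interval around each one not yet covered. If $D$ is periodic, use intervals of length less than $1$ and add all their integer translates at each stage.

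Suppose that $H$ is a compact interval of positive length that is not included in any member of $\mathcal C$. Since the members are closed and their union is dense, $H$ meets two of them. Between these two lies a third, so $H$ includes a member of $\mathcal C$. Also $H$ contains a point outside $\bigcup\mathcal C$, by Sierpi\'nski's theorem \cite{sier} that a compact interval cannot be partitioned into countably many, and at least two, non-empty closed sets.

Define $s:D\to S^*$ as follows. Map each square $C\times(-C)$ onto $S$ by a translation and a positive scaling. Send every other point $(x,y)$ to $\top$, $\ast$ or $\bot$ according as $x+y$ is positive, zero or negative. By a \emph{piece} we mean one of these squares, or a singleton $\{(t,-t)\}$ with $t\notin\bigcup\mathcal C$.

We have $s(x,y)=\top$ iff $[-y,x]$ has positive length and is not included in any member of $\mathcal C$. So $s^{-1}(\top)$ is closed upward, and similarly $s^{-1}(\bot)$ is closed downward. The rest of $D$ is the union of the pieces, and points in different pieces are incomparable. Hence $s$ preserves order.

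Applying the remarks about $H$ to $[-y,x]$ shows that each point sent to $\top$ lies above the whole of one of the squares, and above a point sent to $\ast$. The mirror image holds for $\bot$. Each piece lies in the interior of $D$, so moving its greatest point by $(\eta,\eta)$, for small $\eta>0$, gives a point of $D$ that is sent to $\top$. Likewise there is a point sent to $\bot$ below the whole piece. Together with the fact that each square is mapped isomorphically onto $S$, these statements show that $s$ is surjective and lifts every point.

If $D$ is periodic, then $s$ is constant on orbits, and so induces a p-morphism from $D/\Z$ onto $S^*$.
\end{proof}

\begin{theorem}\label{slabs}
The logic of formulas valid in all members of a non-empty class of slabs and cylindrical slabs is not finitely axiomatisable.
\end{theorem}

\begin{proof}
The logic contains every $\alpha_n$. The frame $\Gn^*$ refutes $\alpha_n$, under the same valuation as $\Gn$. So it suffices to show that $\Gn^*$ validates each member $\ph$ of the logic that has fewer than $n$ temporal subformulas.

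By Lemma \ref{shuffle}, $\ph$ is valid in $S^*$, where $S=[-2,m+3]^2$. For each $k$, extend the map $S\to\Gn$ of Lemma \ref{fill} by fixing $\ast$, $\bot$ and $\top$. The result is an order-preserving surjection $S^*\to\Gn^*$ that lifts every point outside $K_k$. The proof of Lemma \ref{short} now applies with $S^*$ and $\Gn^*$ in place of $\R^2$ and $W_\ep$.
\end{proof}

\begin{corollary}
None of the following frames has a finitely axiomatisable temporal logic.
\begin{enumerate}[\rm(1)]
\item The compact real intervals under $\subseteq$, with or without the one-point intervals.
\item Any connected two-dimensional globally hyperbolic spacetime under its reflexive causal order.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The map $[a,b]\mapsto(b-1,-a)$ is an isomorphism onto the slab $x+y\geq-1$ if one-point intervals are allowed, and onto the slab $x+y>-1$ if they are not.

(2) We use Kim's embedding theorems (\cite[\S4]{kim2} for non-compact Cauchy surfaces, and \cite[\S3]{kim1} for compact ones). They show that such a spacetime is causally isomorphic to an open subset $U$ of the Minkowski plane $\R^2$, or of the Einstein cylinder $\R^2/\Z$, that contains $\Delta$, or its image in the cylinder, as a Cauchy surface.

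An inextendible causal curve of the ambient space cannot leave $U$ and then return. For if it did, its intersection with $U$ would have two components. Each would be inextendible in $U$, and so would meet the Cauchy surface $x+y=0$, whereas $x+y$ strictly increases along the curve. Hence $U$ is order-convex in the ambient space, and its causal order is the induced one. So $U$ is a slab or a cylindrical slab, and Theorem \ref{slabs} applies.
\end{proof}

We end by noting the limits of the method. It depends on the fact that a point tile can be realised by a rectangle with any selection of its edges and corners. This fails for the irreflexive relation of \cite{hirsch}, where $p\land\neg\tF p$ detects whether a rectangle defined by $p$ has a greatest element. The method also uses the comparability of points on a light ray, so it gives no information about the slower-than-light relations, whose axiomatisation is likewise asked for in \cite{hirsch}. Finally, $\Log(\R^2)$ has a recursive set of axioms because it is decidable, but we have not given an explicit infinite list of schemes for it. By Theorem \ref{main}, any such list must contain schemes with arbitrarily many temporal subformulas.

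\end{document}
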